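# Robust chaos on a network of networks whose reductions are periodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically two coupled, identical sub-networks of non-identical FitzHugh–Nagumo oscillators. For every sub-network size n ≥ 2, we construct an open set of parameters on which the dynamics is irreducible in a strong sense. The isolated sub-network, the synchronous reduction, and the merged network of all 2n units each have one limit cycle that attracts almost all orbits. The network of networks has a Lorenz-type attractor with positive entropy, and every orbit in its basin has a positive Lyapunov exponent. This attractor coexists with a stable synchronous cycle, so a stability analysis of synchrony does not reveal it. The proof derives the classical Lorenz equations as a controlled limit of the network equations.

> **Modular networks are often replaced by one aggregated network. Simulations suggest that this can hide part of the dynamics. We prove that it can hide a chaotic attractor, even if the aggregated network is globally periodic and its oscillation is stable in the full system. The cause is a resonance between the mean field of a sub-network and one of its internal modes.**

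## I. Introduction

The reducibility of layered and modular networks has been studied for their structure [1] and for their dynamics. For the voter model, aggregating layers can fail [2], whereas two symmetric Kuramoto populations can be equivalent to one bimodal population [3]. Rydin Gorjão et al. [4] simulated two identical sub-networks of heterogeneous FitzHugh–Nagumo oscillators. At weak between-network coupling they found an *atypical region*, with locked and quasi-periodic states that a single sub-network did not display. They concluded that aggregation may be inadequate. Their evidence is numerical, and their single networks are themselves chaotic for some couplings.

Phase locking between such sub-networks has been treated by phase reduction [5]. For two identical oscillators, symmetry-broken states are well understood [6,7] and chaos has long been seen numerically [8]. Coupling-induced chaos has been proved through Shilnikov bifurcations, for two Brusselators [9] and for networks with a suitably designed coupling matrix [10]. That route does not give chaotic attractors on open parameter sets. Robust chaos has been established for four phase oscillators [11]. To our knowledge, no earlier result combines robust chaos on a network of networks with a global description of its reductions.

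Here we prove such a result for the equations of Ref. [4]. We use two known ideas. Lorenz-type equations are normal forms for symmetric, weakly damped instabilities [12–14], and Lorenz attractors remain chaotic under small periodic perturbations [15,16]. The new ingredient is a 1:3 internal resonance, created by the heterogeneity of the units. It lets us tune the normal form exactly to the classical Lorenz parameters while the single networks stay periodic.

## II. The Model

Unit i of sub-network q ∈ {1,2} obeys

$$
\begin{aligned}
\dot x_{qi}&=x_{qi}(a-x_{qi})(x_{qi}-1)-y_{qi}+\frac{k_W}{n-1}\sum_j(x_{qj}-x_{qi})+\frac{k_B}{n}\sum_j(x_{rj}-x_{qi}),\\
\dot y_{qi}&=b_ix_{qi}-cy_{qi},
\end{aligned}\tag{1}
$$

where r denotes the other sub-network. With $k=nk_W/(n-1)+k_B$, the coupling terms equal $k(\bar x_q-x_{qi})+k_B(\bar x_r-\bar x_q)$, where bars denote sub-network means.

A *single network* of strength k′ has the coupling term $k'(\bar x-x_i)$. We compare Eq. (1) with its three natural reductions:

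- the *isolated sub-network*, with n units and strength $k-k_B$;
- the *synchronous reduction*, with n units and strength k, which is Eq. (1) on the subspace $x_1=x_2$, $y_1=y_2$;
- the *merged network*, with all 2n units and strength k.

We write ⟨u⟩ for the mean of a vector, ⟨u,v⟩ = ⟨uv⟩ and ‖u‖² = ⟨|u|²⟩. Products of vectors are componentwise, and P is the projection onto constant vectors.

Fix a profile β with distinct entries, ⟨β⟩ = 0 and ‖β‖ = 1, for example the equidistant profile of Ref. [4]. For small h > 0 we set

$$
\begin{gathered}
a=-1,\qquad c=(1+h^6\mu)^{-1},\qquad b_i=c+c^2h^4(1+h\delta\beta_i),\\
k=ch^4K,\qquad K=8+hk_1+h^2k_2,\qquad k_B=ch^6\kappa .
\end{gathered}\tag{2}
$$

The bounded quantities δ, μ, k₁, k₂, κ are chosen below. Eliminating y and putting $x=\sqrt c\,h^3X$, $T=ch^2t$ gives, exactly,

$$
X''+(1+h\delta\beta+\mathcal K)X+h^2X^3+h^2(\mathcal K-h^2\mu+3h^2X^2)X'=0,\tag{3}
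$$

where $(\mathcal KX)_q=K(1-P)X_q+h^2\kappa P(X_q-X_r)$. For a single network, $\mathcal K=K(1-P)$, with k₂ replaced by k₂ − κ if it is the isolated one. At h = 0, the mean fields have frequency 1 and the internal modes have frequency 3.

## III. Overview of Dynamical Regimes

**Theorem.** *For every n ≥ 2 there is a non-empty open set of parameters $(a,c,b_1,\dots,b_n,k_W,k_B)$, all positive except a, on which the following hold.*

1. *Each of the three single networks has an exponentially stable limit cycle. It attracts every orbit outside the stable manifold of the origin, which has codimension two. In particular, these networks have zero topological entropy.*
2. *System (1) has a compact attracting set 𝒜, disjoint from the synchronous subspace, with positive topological entropy. Every orbit in the basin of 𝒜 has a positive largest Lyapunov exponent.*
3. *The limit cycle of the synchronous reduction is exponentially stable in system (1).*

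*The set contains points with equidistant $b_i$ and arbitrarily small $k_B/k_W$.*

Entropy cannot increase under a factor map. Hence no continuous change or aggregation of variables obtains the dynamics on 𝒜 from any of the three reductions.

Besides standard averaging [17], we use one external result, whose proof is computer-assisted.

**Lorenz attractor** (Tucker [18]; Morales, Pacifico and Pujals [19]; see Ref. [20], Sec. 2). *The flow of*

$$
\dot L_1=10(L_2-L_1),\qquad \dot L_2=28L_1-L_2-L_1L_3,\qquad \dot L_3=L_1L_2-\tfrac83L_3\tag{4}
$$

*has a compact attractor with a continuous, invariant, dominated splitting $E^s\oplus E^{cu}$. The line $E^s$ is uniformly contracted, and area in the plane $E^{cu}$ is uniformly expanded.*

## IV. Dynamics in the Atypical Region

Throughout, C denotes constants independent of h, and h is sufficiently small.

### A. Amplitude equations

An h-dependent orthogonal map splits $1+h\delta\beta+K(1-P)$ into a scalar block and a block on mean-zero vectors. To first order it is

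$$
X_q=Z_q+U_q+\tfrac{h\delta}{8}\big(\langle\beta,U_q\rangle-\beta Z_q\big)+O(h^2),\qquad\langle U_q\rangle=0 .\tag{5}
$$

The blocks are $\Omega_0^2=1+O(h^2)$ and $\Omega^2=9+h\Theta+O(h^2)$, where $\Theta=\delta(1-P)\beta(1-P)+k_1$.

Let ϑ be one of the n − 1 zeros of $\sum_i(\beta_i-\vartheta)^{-1}$, and choose $k_1=-\delta\vartheta$. Then ker Θ is spanned by a unit vector e with $e_i\propto(\beta_i-\vartheta)^{-1}$. Moreover,

$$\beta_e:=\langle\beta,e\rangle=\langle(\beta-\vartheta)e\rangle\neq0 .$$

The same holds, with the same constants, for the merged network. Duplicating the profile only adds the non-zero eigenvalues $\delta(\beta_i-\vartheta)$ to Θ.

Introduce canonically scaled complex amplitudes by $Z=\Omega_0^{-1/2}(z+\bar z)$ and $U=(\Omega/3)^{-1/2}(w+\bar w)$, so that these two blocks give $z'=i\Omega_0z$ and $w'=i\Omega w$. Here and below, a bar on a complex quantity denotes conjugation.

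**Lemma 1.** *Fix N and a ball in phase space. A near-identity change of variables, which fixes the origin and respects the symmetries of Eq. (3), transforms that equation into*

$$
\begin{aligned}
z_q'={}&i\Omega_0z_q+(h^2+ih^4)A_q+\tfrac12h^4\big(\mu-\tfrac{\delta^2}{8}\big)z_q+h^4H_q\\
&+3ih^2\|w_q\|^2z_q-\tfrac{3i}{8}h^3\delta\langle\beta,w_q\rangle\bar z_q^{\,2}+O(h^3\|w\|^2+h^4\|w\|+h^5),\\
w_q'={}&\big(i\Omega-4h^2+ih^2|z_q|^2\big)w_q+\tfrac i2h^2(1-P)|w_q|^2w_q\\
&-\tfrac{i}{24}h^3\delta\beta z_q^3+O(h^3\|w\|+h^4),
\end{aligned}\tag{6}
$$

*plus a remainder that vanishes at the origin and is $O(h^N)$ in $C^1$. Here $A_q=\frac i2[3|z_q|^2z_q+\kappa(z_q-z_r)]$, and $H(z_1,z_2)$ is a Hamiltonian vector field. The right-hand sides of Eq. (6), including the O-terms, are analytic in all variables and parameters. They and H are equivariant under $(z,w)\mapsto(e^{i\theta}z,e^{3i\theta}w)$.*

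*Proof.* We average to order N over the periodic flow at h = 0, using Lie transforms [17]. By Eq. (5), the quartic potential of one sub-network is

$$
\tfrac14h^2\big(Z^4+6Z^2\|U\|^2+4Z\langle U^3\rangle+\langle U^4\rangle\big)-\tfrac14h^3\delta Z^3\langle\beta,U\rangle+O(h^3\|U\|^2+h^4).
$$

A force on Z contributes its first harmonic, divided by 2i, to z′. A force on U contributes its third harmonic, divided by 6i, to w′. The term $Z\langle U^3\rangle$ and the linear couplings between Z and U are non-resonant. Together with the between-network coupling and the damping $-8h^2U'$, this gives the displayed terms of orders h² and h³. The order-h field $ih\Theta w/6$ acts only on w, and the order-h² fields leave the subspace w = 0 invariant. Their brackets therefore contribute only to the O-terms.

It remains to find the order-h⁴ terms of z′ on w = 0. Terms built only from conservative forces are Hamiltonian and form H. The order-h² damping vanishes on w = 0, and so do its brackets with fields that leave this subspace invariant. The bracket of the order-h³ damping with $ih\Theta w/6$ has no z-component there. What remains is the average of the force

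$$-h^4\big[(\delta^2/8-\mu+3Z_q^2)Z_q'+\kappa(Z_q'-Z_r')\big],$$

which is $ih^4A_q+\frac12h^4(\mu-\delta^2/8)z_q$. ∎

We take N = 20, so that the remainder stays negligible under all later rescalings. For a constant I > 0, set

$$
\kappa=3I+h^2\kappa_1,\qquad \hat\mu=\frac{\mu-\delta^2/8}{2I},\qquad J_q=\frac{|z_q|^2}{I},\qquad w_q=-\frac{ih\delta}{24I}z_q^3E_q,\qquad s=Ih^2T .
$$

We absorb the κ₁-term into H. From now on, primes denote d/ds unless stated otherwise. For $z_q$ bounded away from zero and bounded $E_q$, Eq. (6) becomes

$$
\begin{aligned}
(\ln z_q)'&=\frac{i\Omega_0}{Ih^2}+\zeta_q+h^2\Big(G_q+\frac{H_q}{Iz_q}\Big)+O(h^3),\\
E_q'&=\beta-\Big(M_q-\frac{i\Theta}{6Ih}\Big)E_q+O(h),
\end{aligned}\tag{7}
$$

with

$$
\begin{gathered}
\zeta_q=\tfrac{3i}{2}\big(J_q+1-z_r/z_q\big),\qquad M_q=\tfrac4I+3\zeta_q-iJ_q-i\Delta,\\
G_q=\hat\mu+i\zeta_q-\tfrac{\delta^2}{64}J_q^2\langle\beta,E_q\rangle+\tfrac{i\delta^2}{192}J_q^3\|E_q\|^2 .
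\end{gathered}
$$

Here Δ is a constant real symmetric matrix, equal to $k_2/(6I)$ plus a matrix independent of k₂.

Since $M_q$ has Hermitian part 4/I, the inverse of $M_q-i\Theta/(6Ih)$ is bounded by I/4. It is rational in h, hence analytic at h = 0. By the Schur complement formula, its value there is

$$e\langle e,\cdot\rangle/D_q,\qquad D_q:=\langle e,M_qe\rangle.\tag{8}$$

On vectors $E_q=\beta_e\mathcal E_qe$ we have

$$
G_q=\hat\mu+i\zeta_q-gJ_q^2\mathcal E_q+\tfrac{ig}{3}J_q^3|\mathcal E_q|^2,\qquad g=\delta^2\beta_e^2/64 .\tag{9}
$$

We now fix the constants. Put

$$
p=\frac{17+i\sqrt{85}}{34},\qquad m=\frac{51}{115},\qquad\text{so that}\quad |p|^2=\tfrac{11}{34},\quad p^2=p-|p|^2 .
$$

Choose $I=44/\sqrt{85}$. Choose k₂ so that, at the anti-phase state $J_1=J_2=1$, $z_2=-z_1$, the quantity $D_q$ equals

$$D_0=i/p=(\sqrt{85}+17i)/11 .$$

Choose δ so that $g\,\mathrm{Im}\,p=m$. The last two parameters, κ₁ and μ̂, are fixed in Sec. IV C, where we find $\hat\mu=\frac92+m+O(h)$.

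The phase θ = arg z₁ satisfies $d\theta/dT=1+O(h^2)$. Using it as time turns the full equations, including the remainder, into a time-periodic system. This multiplies the right-hand sides by $1+O(h^2)$ and does not affect the estimates below. The following lemma removes the fast variables.

**Lemma 2.** *Consider $\dot u=f_h(u,v,\tau)$, $\dot v=h^{-2}R_h(u,v,\tau)$ for u in a bounded open set and $\|v\|\le h^{1/2}$. Suppose that, uniformly as h → 0,*

- *$f_h\to f(u)$, $\partial_uf_h\to Df$ and $\partial_vf_h=O(1)$;*
- *$R_h(u,0,\tau)=O(h)$ and $\partial_uR_h\to0$;*
- *the symmetric part of $\partial_vR_h$ is at most $-\gamma_0<0$.*

*Let φ be the flow of f, and let $\tau_h\to\tau_0>0$. Consider a compact set of initial values u whose φ-orbits stay in the open set up to time τ₀. There, the time-$\tau_h$ map has v-component O(h) and converges in $C^1$ to $(u,v)\mapsto(\varphi_{\tau_0}(u),0)$.*

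*Proof.* The norm of v decays at a rate of order $h^{-2}$ until it is O(h). Gronwall's inequality gives the convergence of u. Tangent vectors (u₁,v₁) obey

$$\|v_1(\tau)\|\le e^{-\gamma_0\tau/h^2}\|v_1(0)\|+o(1)\sup\|u_1\|.$$

The first term has time integral O(h²). Inserting this bound into the equation for u₁ and applying Gronwall's inequality again proves the claim. ∎

### B. The single networks

We prove part 1 in three steps. In the first two, primes denote d/dT.

*Step 1: all orbits enter a ball independent of h.* Let $S=1+h\delta\beta+\mathcal K$, $F=SX+h^2X^3$ and $B=\mathcal KX+h^2X^3-h^2\mu X$. Equation (3) is equivalent to $X'=Y-h^2B$, $Y'=-F$. The function

$$V=\tfrac12\|Y\|^2+\tfrac12\langle X,SX\rangle+\tfrac14h^2\langle X^4\rangle-h^4\langle X,Y\rangle$$

satisfies

$$V'=-h^2\langle F,B\rangle-h^4\big(\|Y\|^2-h^2\langle B,Y\rangle-\langle X,F\rangle\big).$$

We have $\langle X^3,\mathcal KX\rangle\ge0$, $\langle SX,X^3\rangle\ge(1-Ch)\langle X^4\rangle$, and

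$$\langle SX,\mathcal KX\rangle\ge\|\mathcal KX\|^2+h\delta\langle\beta X,\mathcal KX\rangle\ge-Ch^2\|X\|^2 .$$

Young's inequality now gives

$$V'\le-\tfrac12h^4\big(\|Y\|^2+\langle X^4\rangle+h^2\langle X^6\rangle-C\big).\tag{10}$$

Thus Lemma 1 applies to every orbit after a transient.

*Step 2: orbits leave the vicinity of the origin or converge to it.* Equation (6) yields

$$\|w\|'\le-3h^2\|w\|+Ch^3|z|,\qquad \big||z|'\big|\le Ch^3(|z|+\|w\|).$$

The cone $\|w\|\le Ch|z|$ is therefore forward invariant, and outside it $\|w\|'\le-2h^2\|w\|$. An orbit that never enters the cone converges to the origin. Inside the cone,

$$|z|'=h^4|z|\big(I\hat\mu+O(|z|^2)+O(h)\big).$$

So every other non-zero orbit eventually stays in a fixed interval $0<J_-\le J\le J_+$, with bounded E. The linearization of Eq. (6) shows that the origin is hyperbolic with two unstable directions.

*Step 3: the remaining orbits converge to one cycle.* For a single network, ζ = 3iJ/2, and H only shifts the frequency. We find

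$$D=D_0+i\sigma=\tfrac ip(1+p\sigma),\qquad\sigma=\tfrac12(7J-25+\varsigma),$$

where ς = 1 for the isolated sub-network and ς = 0 otherwise.

Let $v=E-(M-i\Theta/(6Ih))^{-1}\beta$. By Eq. (7), v soon satisfies $\|v\|\le h^{1/2}$. Lemma 2 then applies in the time τ = 2h²s. By Eqs. (8) and (9), the limit equation is

$$
\frac{dJ}{d\tau}=J\Big[\tfrac92+m-\tfrac32J-\ell(J)\Big],\qquad \ell(J)=gJ^2\,\mathrm{Re}\frac1D=\frac{mJ^2}{1+\sigma+\frac{11}{34}\sigma^2}.\tag{11}
$$

The denominator is always positive. The bracket behaves as follows.

- For 0 < J ≤ 2.9 we have σ < −17/11, so the denominator decreases and the bracket has a negative derivative. At J = 2 the denominator exceeds 4, so the bracket is positive.
- For 2.9 ≤ J ≤ 3.3 we have −34/11 < σ < 0. Then ℓ > 8m and the bracket is negative.
- For J ≥ 3.3 the bracket is negative because 9/2 + m < 4.95.

Hence Eq. (11) has exactly one positive equilibrium, $J_*\in(2,2.9)$, and it is exponentially stable.

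We may assume $J_-<2$ and $J_+>3.3$. For large τ₀, the time-τ₀ map of Eq. (11) sends $[J_-,J_+]$ into its interior with derivative below 1/2. By Lemma 2, the corresponding iterate of the return map to θ = 0 is a contraction. Its fixed point gives the required limit cycle. All invariant probability measures are carried by this cycle and the origin, so the entropy is zero. This proves part 1.

### C. The Lorenz attractor

We now return to the two coupled sub-networks and work near the anti-phase state. Put

$$J_{1,2}=(1+j)(1\pm\chi),\qquad\psi=\arg(-z_1/z_2).$$

Upper signs refer to sub-network 1. Exchanging the sub-networks maps (χ,ψ,j) to (−χ,−ψ,j). Up to O(h²), Eq. (7) gives

$$
j'=0,\qquad\chi'=3\sqrt{1-\chi^2}\,\sin\psi,\qquad\psi'=3\chi\Big(1+j-\frac{\cos\psi}{\sqrt{1-\chi^2}}\Big).\tag{12}
$$

We assign weight 1 to χ and weight 2 to ψ and j. The symbol ≃ denotes equality up to terms of weight at least 3. Then

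$$
\zeta_{1,2}\simeq\tfrac{3i}2\big(3+j+\tfrac12\chi^2\big)\pm\tfrac32\psi,\qquad
D_{1,2}\simeq D_0\mp i\chi+\tfrac{7i}2j+\tfrac{9i}4\chi^2\pm\tfrac92\psi .
$$

*The internal modes.* We seek polynomials $\phi_q$ in the span of 1, χ, χ², ψ, j such that $E_q=\phi_q$ solves the second line of Eq. (7) up to weight 3. This is a finite system for the coefficients.

Differentiation along Eq. (12) raises the weight. So does multiplication by the non-constant part of $M_q$. Apart from O(h) terms, the system is therefore linear and block triangular, and its diagonal blocks are those inverted in Eq. (8). The implicit function theorem gives a unique solution, analytic in (h,κ₁,μ̂) and compatible with the exchange symmetry. The singular term $\Theta\phi_q/h$ lies in the span itself, so the defect has weight at least 3 uniformly in h.

At h = 0, $\phi_q=\beta_e\mathcal E_qe$ with $\mathcal E_q'\simeq1-D_q\mathcal E_q$. Using χ′ ≃ 3ψ and $1/D_0=-ip$, we obtain

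$$
\mathcal E_{1,2}\simeq-ip\Big[1\pm p\chi-\tfrac72pj+\big(p^2-\tfrac94p\big)\chi^2\pm i\big(\tfrac92p+3p^2\big)\psi\Big].
$$

We insert this into Eq. (9) and use $g\,\mathrm{Im}\,p=g\,\mathrm{Im}\,p^2=m$ and $g\,\mathrm{Im}\,p^3=(1-|p|^2)m$. The result is

$$
\begin{aligned}
\mathrm{Re}\,G_{1,2}&\simeq\hat\mu-\tfrac92-m-\tfrac32(1-m)j\mp3m\chi-\big[\tfrac34+(\tfrac74-|p|^2)m\big]\chi^2\pm C'\psi,\\
\partial_\psi\,\mathrm{Im}\,G_{1,2}\big|_0&=\pm\big[\tfrac32-\tfrac92m-3(1-|p|^2)m-5|p|^2m\big].
\end{aligned}\tag{13}
$$

The constant C′ is not needed. The last term in the second line comes from $|\mathcal E_q|^2$.

*The slow equations.* The $G_q$ contribute

$$
\begin{aligned}
&h^2(1+j)\big[(1+\chi)\mathrm{Re}\,G_1+(1-\chi)\mathrm{Re}\,G_2\big]&&\text{to }j',\\
&h^2(1-\chi^2)\,\mathrm{Re}(G_1-G_2)&&\text{to }\chi',\\
&h^2\,\mathrm{Im}(G_1-G_2)&&\text{to }\psi'.
\end{aligned}
$$

The equivariant Hamiltonian field H conserves j and is divergence-free in (χ,ψ). By the exchange symmetry, the equations on $E_q=\phi_q$ have the form

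$$
\begin{aligned}
\chi'&=3\psi-2h^2a_1\chi+\dots,\\
\psi'&=3\chi\big(j-\tfrac12\chi^2\big)+2h^2(a_0\chi-a_2\psi)+\dots,\\
j'&=2h^2(a_3-\alpha j-d\chi^2)+\dots .
\end{aligned}\tag{14}
$$

The coefficients are analytic in (h,κ₁,μ̂). If h² is also given weight 1, the omitted terms have weight at least 3 in the first line and at least 4 in the other two.

At h = 0 we have $a_3=\hat\mu-\frac92-m$ and $\partial a_0/\partial\kappa_1=-1/(2I)$. For any given ϱ, the implicit function theorem therefore provides μ̂(h) and κ₁(h) with

$$a_3=0,\qquad a_0=h^2\varrho .$$

Their values at h = 0 do not depend on ϱ. With $\Lambda=a_1+a_2$ and $|p|^2m=33/230$, Eq. (13) gives at h = 0

$$
\begin{aligned}
\alpha&=\tfrac32(1-m)=\tfrac{96}{115},\\
d&=\tfrac34+\big(\tfrac{19}4-|p|^2\big)m=\tfrac{312}{115},\\
\Lambda&=\big(\tfrac{21}2+2|p|^2\big)m-\tfrac32=\tfrac{396}{115}.
\end{aligned}\tag{15}
$$

Thus $(\Lambda,\alpha,d)=\gamma\,(11,\frac83,\frac{26}3)$ with γ = 36/115. The constants p and m were chosen to produce these ratios.

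*The Lorenz limit.* Rescale

$$\chi=h^2\xi,\qquad\psi=h^4\eta,\qquad j=h^4\nu,\qquad E_q=\phi_q+h^4v_q,\qquad\tau=2h^2s .$$

The defect of $\phi_q$ is O(h⁶), so it forces v′ only at order h². The matrix $\partial v'/\partial v$ has symmetric part −4/I + O(h). The variables v enter the slow equations with bounded coefficients. Lemma 2 therefore applies, and the limit system is

$$
\dot\xi=\tfrac32\eta-a_1\xi,\qquad\dot\eta=\varrho\xi+\tfrac32\xi\big(\nu-\tfrac12\xi^2\big)-a_2\eta,\qquad\dot\nu=-\alpha\nu-d\xi^2 .
$$

Choose ϱ so that $\frac32\varrho-a_1a_2=270\gamma^2$. In the time γτ, the variables $L_1=3\xi/(2\gamma)$ and $W=-9\nu/(4\gamma^2)$ obey

$$\ddot L_1+11\dot L_1=270L_1-L_1W-\tfrac12L_1^3,\qquad\dot W=-\tfrac83W+\tfrac{26}3L_1^2 .$$

With $L_2=L_1+\dot L_1/10$ and $L_3=(W+L_1^2/2)/10$, this is exactly Eq. (4).

*Persistence of chaos.* Let φ be the limit flow. By the result quoted in Sec. III, we can choose a large τ₀ and a small compact neighborhood 𝒰 of the Lorenz attractor with $\varphi_{\tau_0}(\mathcal U)\subset\operatorname{int}\mathcal U$. We can also choose a continuous field of narrow cones in (u,v)-space around an extension of $E^{cu}$, such that the derivative of $(u,v)\mapsto(\varphi_{\tau_0}(u),0)$

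- maps the cones strictly into themselves, and
- multiplies the area of every plane in a cone by more than 2.

These conditions are open in $C^1$. By Lemma 2, they hold for an iterate Φ of the true return map to θ = 0, which maps $\mathcal U\times\{\|v\|\le h^{1/2}\}$ into its interior. Let 𝒜 be the union of the flow orbits through the maximal invariant set of Φ. It is compact, attracting and close to the anti-phase state. In particular, it is disjoint from the synchronous subspace.

Along every orbit in the trapping region, some area grows at least like $2^l$ under $\Phi^l$. Hence $\|D\Phi^l\|\ge2^{l/2}$, and the largest Lyapunov exponent is positive.

For the entropy, take a small flat disk 𝒟 tangent to the cones. For small ε, the map Φ sends chords of length at most 2ε that lie in a cone to chords that lie in a cone. Consider the points of 𝒟 whose first l iterates stay ε-close to those of a given point. Their image under $\Phi^l$ is then a Lipschitz graph over a planar set of diameter O(ε), so its area is bounded independently of l. Since $\Phi^l(\mathcal D)$ has area at least $2^l\operatorname{area}(\mathcal D)$, at least a constant times $2^l$ such sets are needed to cover 𝒟.

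Thus Φ has entropy at least ln 2. By the variational principle, this entropy is carried by the maximal invariant set. Return times are bounded, so the entropy and the Lyapunov exponents of the flow are positive as well. This proves part 2.

### D. Multistability

The synchronous cycle is stable within the synchronous subspace by part 1. It remains to treat perturbations that have opposite signs in the two sub-networks.

We first omit the $O(h^N)$ remainder. The cycle is then an equilibrium in a rotating frame, with $J=J_*+O(h)$. Let ẑ be the relative perturbation of z₁, and ŵ that of the e-component of w₁. To leading order, Eq. (7) gives

$$
\hat z'=\tfrac{3i}2\big[(J+2)\hat z+J\bar{\hat z}\big],\qquad\hat w'=D(3\hat z-\hat w)+iJ(\hat z+\bar{\hat z}).
$$

The internal modes have eigenvalues with real part −4/I + o(1). The other two eigenvalues are close to ±iϖ, where $\varpi=3\sqrt{J+1}$. At leading order, the coefficients of $e^{\pm i\varpi s}$ in this mode are

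$$\hat z_\pm=3\pm\varpi,\qquad\hat w_\pm=\frac{3D\hat z_\pm+6iJ}{D\pm i\varpi}.$$

To find the real part of its eigenvalue λ, we split the displayed terms of Eq. (6) into Hamiltonian and dissipative parts. Every linear Hamiltonian field conserves the Hermitian form associated with the symplectic structure. On this mode, to the order needed, that form is

$$
\mathcal Q=|\hat z_+|^2-|\hat z_-|^2+h^2\frac{gJ^2}{3|D|^2}\big(|\hat w_+|^2-|\hat w_-|^2\big).
$$

The dissipative part multiplies the perturbation of w by $-4/I=-\mathrm{Re}\,D$. It multiplies that of z by $h^2(\hat\mu-3J-3)$ and adds an antilinear term. This last term is traceless, hence Hamiltonian. The O-terms of Eq. (6) change λ only by O(h³).

We now evaluate $\mathcal Q'=2\,\mathrm{Re}\lambda\,\mathcal Q$, using $|\hat z_+|^2-|\hat z_-|^2=12\varpi$ and $\hat\mu=\frac32J+\ell+O(h)$. This gives

$$
\mathrm{Re}\,\lambda=h^2\Big[\ell-\tfrac32J-3-\ell\,\frac{|\hat w_+|^2-|\hat w_-|^2}{36\varpi}\Big]+O(h^3).
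$$

Since 2 < J < 2.9, we have 5 < ϖ < 6, 0 < ℓ < 2 and Im D < 0. Therefore $|D-i\varpi|\ge\max(|D|,\varpi)$, and

$$|\hat w_-|\le3(\varpi-3)+6J/\varpi<12 .$$

The bracket is thus smaller than $2\ell-\frac32J-3<-2$.

The cycles with and without the remainder are fixed points of uniform contractions (Sec. IV B). They therefore differ by $O(h^{N-5})$ in the variables (J,E). This is too small to change a decay rate of order h², which proves part 3.

### E. Dependence on parameters and sub-network size

Fix a sufficiently small h. A sufficiently small change of $(a,c,b_i,k_W,k_B)$ keeps the origin an equilibrium. On the ball of Lemma 1, it only adds to the $O(h^N)$ remainder. Globally, it adds terms of size $O(h^N)(\|X\|+\|Y\|+\|X\|^2)$ to the equations for (X,Y), and the negative terms in Eq. (10) absorb their contribution to V′. Hence part 1 persists. The cone conditions of part 2 and the stability in part 3 are open conditions.

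By Eq. (2), $k_B/k_W=O(h^2)$, and the $b_i$ are equidistant whenever the $\beta_i$ are. This completes the proof of the theorem. ∎

The size n and the profile β enter only through δ, k₁, k₂, κ₁, μ and the admissible range of h. The limit equations (4) and (11) are the same for all n ≥ 2.

## V. From Networks of Networks to Coupled Complex Oscillators

On 𝒜, the two mean fields oscillate almost in anti-phase. The relative excess χ of the squared amplitude of sub-network 1 is proportional to the Lorenz variable L₁. The two wings of the Lorenz attractor thus correspond to dominance of one or the other sub-network. This resembles the switching of dominance that Ref. [4] observed in chaotic regimes.

The mechanism needs the internal structure of the sub-networks. Heterogeneity couples each mean field to an internal mode at three times its frequency. In a single network, this mode only adds the amplitude-dependent loss ℓ(J) to a one-dimensional equation. In the network of networks, it also responds with a lag to the exchange of energy between the sub-networks.

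Without this coupling (g = 0), Eq. (15) would give Λ = −3/2 and α = 3/2. The limit flow would then preserve volume and could have no attractor.

## VI. Conclusion

We proved that the dynamics of a FitzHugh–Nagumo network of networks can be irreducible for every sub-network size and on an open set of parameters. Three natural reductions are periodic for almost all initial conditions, while the full system has a robustly chaotic attractor. The synchronous cycle is stable at the same parameters. Simulating the reduced network and verifying its transverse stability, for example with a master stability function [21], would therefore miss the chaos.

Our parameters lie near a = −1 and $b_i=c=1$. The theorem does not cover the values a = −0.0276 and c = 0.02 simulated in Ref. [4], and we have not estimated the size of the open set. Whether the same separation between the full and reduced dynamics occurs at those values remains open.
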